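\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Almost transitive norms and unconditional structure]{Almost transitive norms on Banach spaces with unconditional structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite-dimensional Banach space of type $2$ or of cotype $2$ which embeds into a space with an unconditional basis. We show that if $X$ has an equivalent almost transitive norm, then $X$ contains $\ell_2$. Consequently, a super-reflexive space of type $2$ or cotype $2$ with an unconditional basis has an infinite-dimensional subspace of a quotient with such a renorming if and only if it contains $\ell_2$. For $\ell_p$ this is a theorem of Dilworth and Randrianantoanina.

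We also extend their theorem to $\ell_p$-sums of reflexive spaces and show that, for $1<p,q<\infty$, the space $\ell_p(\ell_q)$ has an almost transitive renorming only when $p=q=2$. Finally, we answer their two questions on symmetric spaces. The symmetrized $2$-convexified Tsirelson space has no almost transitive renorming, but there are non-hilbertian super-reflexive spaces with a symmetric basis which have one.
\end{abstract}
\maketitle

\section{Introduction}

The isomorphic part of the Banach--Mazur rotation problem \cite{Banach} is to decide whether a separable Banach space whose isometry group acts transitively on the unit sphere must be isomorphic to a Hilbert space. One way to approach it is to find isomorphic properties shared by all spaces with an \emph{almost transitive} norm, that is, a norm for which the orbits of the group of surjective linear isometries are dense in the sphere. The basic non-hilbertian examples of such spaces are the spaces $L_p=L_p[0,1]$. We refer to the surveys \cite{BGRP,CFR} for background.

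Ferenczi and Rosendal \cite{FR}, answering a question from \cite{DGZ}, gave the first super-reflexive space with no almost transitive renorming. Dilworth and Randrianantoanina \cite{DR} then proved that there is no such renorming on any infinite-dimensional subspace of a quotient of $\ell_p$, $1<p<\infty$, $p\ne2$. They use Dvoretzky's theorem to build a normalized block basis whose partial sums grow like $\sqrt n$. This is impossible in $\ell_p$, but it is possible in many spaces which do not contain $\ell_2$. Recently Wu \cite[Theorems 6.3 and 6.5]{Wu} excluded two more classes: the asymptotically hilbertian spaces which are not isomorphic to a Hilbert space, and the spaces whose operators commute modulo the strictly singular ones.

Our main result (Theorem~\ref{main}) replaces the growth condition by an actual copy of $\ell_2$. It says that an infinite-dimensional almost transitive space of type $2$ or cotype $2$ which embeds into a space with an unconditional basis contains $\ell_2$. It follows that in the theorem of \cite{DR} one can replace $\ell_p$ by \emph{any} super-reflexive space of type $2$ or cotype $2$ which has an unconditional basis and does not contain $\ell_2$ (Corollary~\ref{iff}). The last condition is obviously necessary. It also follows that every infinite-dimensional subspace of a quotient of $L_p$, $1<p<\infty$, with an almost transitive renorming contains a complemented copy of $\ell_2$ (Corollary~\ref{complemented}). For subspaces of $L_p$, $p>2$, this is in \cite{DR}.

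The proof starts from the same use of Dvoretzky's theorem as in \cite{DR}. The new point is that each coefficient of the block basis is chosen after the preceding vectors are known. A game version of Pt\'ak's lemma \cite{Ptak} tells us how to choose it.

In Section~\ref{sums} we use a different method, based on second differences of the norm, for spaces which may contain $\ell_2$ or may have neither type $2$ nor cotype $2$. If an infinite $\ell_p$-sum of nonzero reflexive spaces, $1<p<\infty$, $p\ne2$, has an almost transitive renorming, then a single summand already contains uniformly complemented copies of $\ell_p^k$ (Theorem~\ref{lpsum}). We determine exactly which of the reflexive spaces $\ell_p(\ell_q)$, $\ell_p(L_q)$ and $\ell_p\oplus L_q$ have such a renorming (Corollary~\ref{classical}).

It was asked in \cite[Section 3]{DR} whether the symmetrization $S(T^{(2)})$ of the $2$-convexified Tsirelson space has an almost transitive renorming, and whether any non-hilbertian space with a symmetric basis has one. The second question is also \cite[Problem 5.12]{CFR}. The first has a negative answer (Theorem~\ref{symmetric}). The second has a positive answer: for $1<p<2$, Schechtman's space, which is universal for unconditional basic sequences in $L_p$, is an example (Theorem~\ref{example}). Thus the conclusion of our main theorem cannot be strengthened to ``$X$ is isomorphic to $\ell_2$'', even if $X$ has a symmetric basis.

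We have not been able to remove the assumption on type and cotype in general.

\begin{prob}
Does every infinite-dimensional almost transitive Banach space with an unconditional basis contain $\ell_2$?
\end{prob}

\section{Almost transitivity and copies of $\ell_2$}\label{copies}

All Banach spaces are real. Unless a finite dimension is specified, subspaces are closed and infinite-dimensional. We say that $X$ \emph{contains} $Y$ if $Y$ is isomorphic to a subspace of $X$. For standard facts on bases and lattices see \cite{LT1,LT2}.

The first lemma is a variant of \cite[Lemma 2.1]{DR}.

\begin{lemma}\label{dvoretzky}
Let $X$ be infinite-dimensional and almost transitive. Let $s\in X$, $\delta>0$, $d\in\bbN$, and let $X_0\subset X$ have finite codimension. Then there is a $d$-dimensional subspace $F\subset X_0$ such that
\[
\bigl|\,\|s+y\|^2-\|s\|^2-\|y\|^2\bigr|\le\delta\qquad(y\in F,\ \|y\|\le1).
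\]
\end{lemma}

\begin{proof}
Let $\eta>0$. Dvoretzky's theorem gives a subspace $H$ of dimension $d+1+\operatorname{codim}X_0$ with a Euclidean norm $|\cdot|$ such that $|h|\le\|h\|\le(1+\eta)|h|$ on $H$. After applying an isometry, we may assume that $\|s-s'\|<\eta$ for some $s'\in H$. Take $F$ inside the intersection of $X_0$ with the orthogonal complement of $s'$ in $H$. The estimate holds if $\eta$ is small enough in terms of $\delta$ and $\|s\|$.
\end{proof}

A \emph{rule} with values in a set $S$ is a map $\sigma$ which assigns an element of $S$ to each nonempty finite sequence of numbers from $(0,1]$. The \emph{outcome} of $(m_1,\dots,m_n)$ is the sequence $z_k=\sigma(m_1,\dots,m_k)$, $1\le k\le n$. We write $m(A)=\sum_{k\in A}m_k$.

A family $\cT$ of finite sequences from $S$ is \emph{hereditary} if it contains the empty sequence and is closed under taking subsequences. It is \emph{well-founded} if no infinite sequence has all its initial segments in $\cT$. In that case the formula
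\[
\rho(s)=\sup\{\rho(s^\frown z)+1: s^\frown z\in\cT\}
\]
defines an ordinal for each $s\in\cT$, and $\rho(\emptyset)$ is called the \emph{rank} of $\cT$.

The next lemma is a version of Pt\'ak's lemma \cite{Ptak} in which an opponent chooses the points that carry the weights. The proof is modelled on the construction of repeated averages, cf.\ \cite{AA}.

\begin{lemma}\label{ptak}
Let $\cT$ be a hereditary well-founded family of finite sequences from $S$. For every rule $\sigma$ with values in $S$, every $\e>0$ and every $0<M\le1$, there is a sequence $(m_k)_{k=1}^n$ with sum $M$ whose outcome $(z_k)_{k=1}^n$ satisfies
\[
m(A)\le\e M\qquad\text{whenever }(z_k)_{k\in A}\in\cT.
\]
\end{lemma}

\begin{proof}
We use induction on the rank. If the rank is $0$, then $\cT=\{\emptyset\}$ and we take $m_1=M$. Suppose that the rank is positive. For a finite set $F\subset S$ put
\[
\cT_F=\{\emptyset\}\cup\{s: z^\frown s\in\cT\text{ for some }z\in F\}.
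\]
This family is hereditary and well-founded, and has smaller rank than $\cT$. Indeed, either $\cT_F=\{\emptyset\}$, or the function
\[
s\mapsto\max\{\rho(z^\frown s): z\in F,\ z^\frown s\in\cT\}
\]
is defined on $\cT_F$, decreases strictly under proper extension, and is less than $\rho(\emptyset)$ at $s=\emptyset$.

Fix an integer $N\ge2/\e$. We choose the weights in $N$ consecutive groups, each with sum $M/N$. Suppose that the first $j-1$ groups have been chosen, that together they form the sequence $\mathbf m$, and that $F_j$ is the set of terms of its outcome. We obtain the $j$th group from the inductive hypothesis, applied to $\cT_{F_j}$, the rule $\mathbf m'\mapsto\sigma(\mathbf m^\frown\mathbf m')$, and the numbers $\e/2$ and $M/N$.

Now let $A\ne\emptyset$ and $(z_k)_{k\in A}\in\cT$, and suppose that $\min A$ lies in the $i$th group. The part of $A$ in this group has weight at most $M/N$. For $j>i$, the part of $(z_k)_{k\in A}$ in the $j$th group belongs to $\cT_{F_j}$, since $z_{\min A}\in F_j$ and $\cT$ is hereditary. So its weight is at most $\e M/(2N)$. Hence $m(A)\le M/N+\e M/2\le\e M$.
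\end{proof}

\begin{lemma}\label{extract}
Let $Z$ have type $2$ or cotype $2$, and let $K\ge1$. There is a constant $C=C(Z,K)$ with the following property. Suppose that $m_1,\dots,m_n>0$ have sum $1$, and that $(z_k)_{k=1}^n$ is a $K$-unconditional sequence in $Z$ with
\begin{equation}\label{run}
\frac1K\le\|z_k\|\le K\quad(1\le k\le n),\qquad
\frac1K\le\Bigl\|\sum_{k=1}^n\sqrt{m_k}\,z_k\Bigr\|\le K.
\end{equation}
Then there is a set $A$ with $m(A)\ge1/C$ such that, for all scalars $(a_k)$,
\begin{equation}\label{ell2}
\frac1C\Bigl(\sum_{k\in A}a_k^2\Bigr)^{1/2}\le\Bigl\|\sum_{k\in A}a_kz_k\Bigr\|\le C\Bigl(\sum_{k\in A}a_k^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The lattice norm $a\mapsto\max_\pm\|\sum\pm a_kz_k\|$ on $\bbR^n$ is $K$-equivalent to $\|\sum a_kz_k\|$. For $b\in\bbR_+^n$ let
\[
\nu(b)=\max_\pm\Bigl\|\sum_k\pm\sqrt{b_k}\,z_k\Bigr\|^2.
\]
A Banach lattice of type $2$ is $2$-convex, and one of cotype $2$ is $2$-concave, with a constant which depends only on the type or cotype constant \cite[Section 1.f]{LT2}. So there is $D=D(Z,K)$ such that the values of $\nu$ at the unit vectors and at $m=(m_k)$ lie in $[1/D,D]$, and one of the inequalities
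\[
\text{(i)}\quad\nu\Bigl(\sum_jb^j\Bigr)\le D\sum_j\nu(b^j),\qquad\qquad
\text{(ii)}\quad\sum_j\nu(b^j)\le D\,\nu\Bigl(\sum_jb^j\Bigr)
\]
holds for all finite families $(b^j)$ in $\bbR_+^n$.

In case (i), the function $b\mapsto\inf\{\sum_j\nu(b^j):\sum_jb^j=b\}$ is convex and positively homogeneous, and lies between $\nu/D$ and $\nu$. It has a supporting functional $\lambda(b)=\sum\lambda_kb_k$ at the interior point $m$ of $\bbR_+^n$. Thus $\lambda\le\nu$ on $\bbR_+^n$ and $\lambda(m)\ge D^{-2}$. In particular, $\lambda_k\le D$ for all $k$. Let $A=\{k:\lambda_k\ge D^{-2}/2\}$. Then $D^{-2}\le Dm(A)+D^{-2}/2$, so $m(A)\ge D^{-3}/2$. For $b$ supported on $A$,
\[
\frac1{2D^2}\sum b_k\le\lambda(b)\le\nu(b)\le D^2\sum b_k.
\]

In case (ii) we take the supremum in place of the infimum. This gives a concave, positively homogeneous function between $\nu$ and $D\nu$, and hence a linear functional $\lambda\ge\nu$ with $\lambda(m)\le D^2$. All $\lambda_k$ are positive, so $A=\{k:\lambda_k\le2D^2\}$ has $m(A)\ge1/2$. For $b$ supported on $A$,
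\[
\frac1{D^2}\sum b_k\le\nu(b)\le\lambda(b)\le2D^2\sum b_k.
\]
In both cases \eqref{ell2} follows on putting $b_k=a_k^2$.
\end{proof}

\begin{prop}\label{rule}
Let $Z$ have type $2$ or cotype $2$, let $K\ge1$, and let $\sigma$ be a rule with values in $Z$. Suppose that the outcome of every sequence $(m_k)_{k=1}^n$ with sum $1$ is $K$-unconditional and satisfies \eqref{run}. Then $Z$ contains $\ell_2$.
\end{prop}

\begin{proof}
Let $C$ be given by Lemma~\ref{extract}, and let $\cT$ be the hereditary family of all finite sequences in $Z$ which satisfy \eqref{ell2}. If $Z$ does not contain $\ell_2$, then $\cT$ is well-founded. Then Lemma~\ref{ptak}, with $M=1$ and $\e<1/C$, contradicts Lemma~\ref{extract}.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be an infinite-dimensional Banach space of type $2$ or cotype $2$ which embeds into a space with an unconditional basis. If $X$ admits an equivalent almost transitive norm, then $X$ contains $\ell_2$.
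\end{theorem}

\begin{proof}
We may assume that $X\subset E$, where $E$ has a $1$-unconditional basis with basis projections $P_N$, and $P_0=0$. Let $\|\cdot\|$ be the almost transitive norm on $X$, and fix a small $\eta>0$.

We define a rule with values in $X$ by recursion, together with auxiliary integers $0=N_0<N_1<\cdots$. Suppose that $y_j$ and $N_j$ have been assigned to $(m_1,\dots,m_j)$ for $j<k$, and put $s_{k-1}=\sum_{j<k}\sqrt{m_j}\,y_j$. Given $m_k$, use Lemma~\ref{dvoretzky} with $\delta=m_k/2$ to choose $y_k\in X\cap\ker P_{N_{k-1}}$ such that $\|y_k\|=1$ and
\begin{equation}\label{step}
\tfrac12m_k\le\|s_{k-1}+\sqrt{m_k}\,y_k\|^2-\|s_{k-1}\|^2\le\tfrac32m_k.
\end{equation}
Then choose $N_k>N_{k-1}$ so that $x_k=P_{N_k}y_k$ satisfies
\begin{equation}\label{perturb}
\|x_k-y_k\|_E\le\eta2^{-k}.
\end{equation}

The vectors $x_k$ form a block basis in $E$. If $\eta$ is small enough in terms of the equivalence constants of the two norms, then the principle of small perturbations shows that every outcome $(y_k)$ is $K$-unconditional, with $K$ independent of the weights. If $\sum_{k=1}^nm_k=1$, then \eqref{step} gives $1/2\le\|s_n\|^2\le3/2$. So Proposition~\ref{rule} applies.
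\end{proof}

\begin{remark}
Let $T^{(2)}$ be the $2$-convexified Tsirelson space, which has type $2$ and does not contain $\ell_2$ \cite{CS}. Theorem~\ref{main} shows, for example, that the $T^{(2)}$-sum of copies of $\ell_4$ has no almost transitive renorming. This space has a block basis with spreading model $\ell_2$, is not asymptotically hilbertian, and is isomorphic to its square.
\end{remark}

\subsection{Quotients and convex transitive norms}

A norm is \emph{convex transitive} if the closed convex hull of the orbit of each unit vector is the unit ball. Every almost transitive norm has this property. Conversely, a convex transitive norm on a reflexive space is almost transitive, uniformly convex and uniformly smooth (see \cite{Cabello} and \cite[Section 6]{BGRP}). Its dual norm is then almost transitive too, because the duality map is a homeomorphism of the spheres which carries orbits to orbits.

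\begin{cor}\label{complemented}
Let $X$ be a subspace of a quotient of a reflexive space with an unconditional finite-dimensional decomposition, and suppose that $X$ has type $2$ or cotype $2$. If $X$ admits an equivalent convex transitive norm, then $X$ contains a complemented copy of $\ell_2$. This applies to all subspaces of quotients of $L_p$, $1<p<\infty$.
\end{cor}

\begin{proof}
Johnson and Zheng \cite{JZ} proved that a quotient of a reflexive space with an unconditional finite-dimensional decomposition embeds into a reflexive space with an unconditional basis. So $X$ contains $\ell_2$ by Theorem~\ref{main}. If $X$ has type $2$, this copy is complemented by Maurey's extension theorem \cite{Maurey}. If $X$ has cotype $2$, then $X^*$ has type $2$, because $X$ is super-reflexive \cite{PisierK}. Since $X^*$ satisfies the other hypotheses as well, it contains a complemented copy of $\ell_2$, and hence so does $X$.
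\end{proof}

\begin{cor}\label{iff}
Let $E$ be a super-reflexive space of type $2$ or cotype $2$ with an unconditional basis. Some subspace of a quotient of $E$ admits an equivalent almost transitive (or convex transitive) norm if and only if $E$ contains $\ell_2$.
\end{cor}

\begin{proof}
Sufficiency is clear. For necessity, Corollary~\ref{complemented} shows that $\ell_2$ is isomorphic to a subspace of a quotient of $E$, and therefore also of $E^*$.

Suppose that $E$ has type $2$. Lift the unit vector basis of $\ell_2$ to a bounded sequence in $E$, pass to a weakly convergent subsequence, and take differences of disjoint pairs of terms. The resulting weakly null sequence has a lower $\ell_2$-estimate. It has an unconditional subsequence, and this has an upper $\ell_2$-estimate by type $2$. If $E$ has cotype $2$, we apply this argument to $E^*$. The copy of $\ell_2$ in $E^*$ is complemented, so $E$ contains $\ell_2$.
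\end{proof}

\subsection{Symmetric spaces}

For a symmetric basis there is additional freedom in the choice of $y_k$. Let $(e_i)$ be a normalized $1$-symmetric basis of $E$ with $\|e_1+\dots+e_d\|_E\to\infty$. We use an observation of Milman \cite{Milman}. If $F\subset E$ has dimension $d$, then an extreme point $y$ of the unit ball of $(F,\|\cdot\|_\infty)$ has at least $d$ coordinates of modulus $1$. Hence $\|y\|_\infty\le\|y\|_E/\|e_1+\dots+e_d\|_E$. Since $d$ is arbitrary in Lemma~\ref{dvoretzky}, \emph{the vector $y_k$ in \eqref{step} can be chosen with $\|y_k\|_\infty$ as small as we wish.}

The space $S(T^{(2)})$ has such a basis. On finitely supported vectors its norm is equivalent to $\inf_\pi\|x\circ\pi\|_{T^{(2)}}$, where $\pi$ runs over the permutations of $\bbN$; see \cite{CS,CN}.

\begin{theorem}\label{symmetric}
Let $E$ be $S(T^{(2)})$, or a Lorentz sequence space $d(w,p)$ with $1\le p<\infty$, $p\ne2$. Then no subspace of $E$ admits an equivalent almost transitive norm.
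\end{theorem}

\begin{proof}
Suppose that $X\subset E$ has such a norm. As in the proof of Theorem~\ref{main}, we choose unit vectors $y_k\in X$ and successive finitely supported vectors $x_k\in E$ satisfying \eqref{step} and \eqref{perturb}.

Let $E=S(T^{(2)})$. We construct at the same time a block basis $(z_k)$ in $T^{(2)}$ such that $z_k$ is a rearrangement of $x_k$. Let $L=\max\supp z_{k-1}$, or $L=1$ if $k=1$. Choose $y_k$ supported after $x_{k-1}$, with $\|y_k\|_\infty\le\eta2^{-k-1}/L$. Let $y'$ be a finite truncation of $y_k$ with $\|y_k-y'\|_E\le\eta2^{-k-1}$. Take a rearrangement $z'$ of $y'$ with $\|z'\|_{T^{(2)}}\le C_0\|y'\|_E$, where $C_0$ is the equivalence constant above. We obtain $z_k$ by setting the first $L$ coordinates of $z'$ equal to zero, and $x_k$ by doing the same to the corresponding coordinates of $y'$. Then \eqref{perturb} holds and the $z_k$ are uniformly bounded.

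Since $\sum a_kz_k$ is a rearrangement of $\sum a_kx_k$, we have
\[
\Bigl\|\sum a_kz_k\Bigr\|_{T^{(2)}}\ge\frac1{C_0}\Bigl\|\sum a_kx_k\Bigr\|_E.
\]
For small $\eta$ this gives both lower bounds in \eqref{run}. The upper bound for $\sum\sqrt{m_k}\,z_k$ follows from the $2$-convexity of $T^{(2)}$. Proposition~\ref{rule}, applied to the rule with outcomes $(z_k)$, now implies that $T^{(2)}$ contains $\ell_2$, which is false.

Let $E=d(w,p)$. Suppose that $x$ has $L$ nonzero coordinates, all of modulus at least $\|y\|_\infty$, and that $y$ is disjoint from $x$. Then
\[
0\le\|x\|_E^p+\|y\|_E^p-\|x+y\|_E^p=\sum_i(w_i-w_{i+L})(y_i^*)^p\le Lw_1\|y\|_\infty^p.
\]
Take all $m_k=1$ and let $\|y_k\|_\infty$ tend to zero fast enough. Then $\|y_1+\dots+y_n\|$ is of order $n^{1/p}$, whereas by \eqref{step} it is of order $n^{1/2}$.
\end{proof}

\section{Almost transitive renormings of $\ell_p$-sums}\label{sums}

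In this section $E=(\sum_{n=1}^\infty\oplus Y_n)_p$, where $1<p<\infty$ and the $Y_n$ are nonzero reflexive spaces, possibly of finite dimension. The norm of $E$ is denoted by $|\cdot|$. Let $R_n$ be the projection onto $Y_n$, and put $P_m=R_1+\dots+R_m$ and $Q_m=I-P_m$. Fix a free ultrafilter $\cU$ on $\bbN$; see \cite{Heinrich} for ultrapowers. These projections act on $E_\cU$, and
\[
W=\{h\in E_\cU:\lim_m|Q_mh|=0\}
\]
is isometric to $(\sum\oplus(Y_n)_\cU)_p$. For a real function $\Phi$ we write
\[
\Delta\Phi(x;h)=\Phi(x+h)+\Phi(x-h)-2\Phi(x).
\]

We use Stegall's variational principle in the following form (\cite{Stegall}, \cite[Chapter 5]{Phelps}). Let $\Phi$ be a continuous function on a reflexive space $X$ which is bounded below and satisfies $\Phi(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. Then $\Phi-f$ attains its minimum for a dense set of $f\in X^*$. At a point $x$ where this happens, $\Delta\Phi(x;h)\ge0$ for all $h$. The idea of obtaining an estimate at one point and moving it by isometries goes back to Finet \cite{Finet}; see also \cite[Section IV.5]{DGZ}.

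\begin{lemma}\label{move}
Let $1<p\le2$, and let $X$ be a subspace of $E$ with an equivalent almost transitive norm $\|\cdot\|$. Let $F$ be a subspace of $X_\cU$. Suppose that there is a nonzero $u\in X_\cU$ such that
\begin{equation}\label{flat}
\Delta\|\cdot\|^2(u;th)=o(t^p)\qquad(t\downarrow0)
\end{equation}
for all $h$ in a set with dense span in $F$. Then some surjective isometry of $(X,\|\cdot\|)_\cU$ maps $F$ into $W$. If $p<2$, such a vector $u$ exists for every separable $F$.
\end{lemma}

\begin{proof}
We may assume that $\|\cdot\|\ge2|\cdot|$ on $X$. Apply the variational principle to $\Phi=\|\cdot\|^2-|\cdot|^p$, with $f\ne0$. The minimum point $x\in X$ is nonzero, since $\Phi-f$ takes negative values. As $|v|^p=|P_mv|^p+|Q_mv|^p$ and the first term is convex,
\[
\Delta\|\cdot\|^2(x;h)\ge\Delta|\cdot|^p(x;h)\ge\Delta|\cdot|^p(Q_mx;Q_mh)
\]
for all $h\in X$, and hence for all $h\in X_\cU$. Since $Q_mx\to0$, we get
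\begin{equation}\label{rough}
\Delta\|\cdot\|^2(x;th)\ge2t^p\lim_m|Q_mh|^p\qquad(h\in X_\cU,\ t>0).
\end{equation}
We may rescale $u$ so that $\|u\|=\|x\|$. The ultrapower of an almost transitive space is transitive, so there is a surjective isometry $g$ of $X_\cU$ with $gu=x$. By \eqref{rough}, $gh\in W$ whenever $h$ satisfies \eqref{flat}. Hence $gF\subset W$.

Now let $p<2$ and let $(h_j)$ be dense in the unit sphere of $F$. Put $u=\sum_j2^{-j}\xi_jh_j$, where the $\xi_j$ are independent and uniformly distributed on $[0,1]$. The function $\|u\|^2$ is convex in each $\xi_j$, and a convex function on an interval has a finite symmetric second derivative almost everywhere. By Fubini's theorem, almost surely $u\ne0$ and $\Delta\|\cdot\|^2(u;th_j)=O(t^2)$ for every $j$.
\end{proof}

\begin{theorem}\label{lpsum}
Let $E=(\sum\oplus Y_n)_p$ be as above, with $p\ne2$.
\begin{enumerate}
\item[(a)] Suppose that $p<2$ and that $\ell_p$ is not finitely representable in any $Y_n$. Then every subspace $X$ of $E$ which admits an equivalent almost transitive norm embeds into $Y_1\oplus\dots\oplus Y_m$ for some $m$.
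\item[(b)] If $E$ admits an equivalent almost transitive norm, then for some $l$ the space $Y_l$ contains uniformly complemented copies of $\ell_p^k$, $k\in\bbN$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (b) we put $X=E$, and by duality we may assume that $p<2$. In (a), suppose that $X$ embeds into no finite sum. Then no $P_m$ is an isomorphism on $X$, and a gliding hump argument shows that $X$ contains $\ell_p$. In (b), $X$ contains a complemented copy of $\ell_p$. So in both cases $X_\cU$ contains a copy of $L_p$, and in (b) this copy is complemented. By Lemma~\ref{move} there is an isomorphic embedding $A:L_p\to W$. In (b) there is also an operator $B:W\to L_p$ with $BA=I$.

We claim that
\begin{equation}\label{tail}
\lim_m\|Q_mA\|_{L_2\to W}=0.
\end{equation}
Otherwise there are $\delta>0$, unit vectors $f_j\in L_2$, and projections $S_j$ onto disjoint finite sets of summands such that $|S_jAf_j|>\delta$. Averaging over signs, we get
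\[
n\delta^p\le\sum_{j=1}^n\bbE\Bigl|S_jA\sum_{i=1}^n\pm f_i\Bigr|^p\le\bbE\Bigl|A\sum_{i=1}^n\pm f_i\Bigr|^p\le\|A\|^pn^{p/2},
\]
which fails for large $n$.

For each $n$ let $\chi_1,\dots,\chi_n$ be the indicator functions of the intervals in the partition of $[0,1]$ into $n$ equal parts.

(a) By \eqref{tail} there are $m$ and $c>0$ such that $|\sum_i\pm P_mA\chi_i|\ge c$ for all $n$ and all signs. On the other hand, $|P_mA\chi_i|\le\|A\|n^{-1/p}$. Thus $(Y_1\oplus\dots\oplus Y_m)_\cU$ has no type greater than $p$, and the same is true of some $Y_l$. By the Maurey--Pisier theorem \cite{MP}, $\ell_p$ is finitely representable in $Y_l$, a contradiction.

(b) By \eqref{tail} there is $m$ such that $\langle BP_mAf,f\rangle\ge1/2$ for every $f$ with values $\pm1$. Averaging over $f=\sum_i\pm\chi_i$ gives $\sum_i\langle BP_mA\chi_i,\chi_i\rangle\ge1/2$. Hence there is $l\le m$ such that, for infinitely many $n$, the matrix
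\[
a_{ij}=n\langle BR_lA\chi_j,\chi_i\rangle\qquad(1\le i,j\le n)
\]
has trace at least $n/(2m)$. This matrix represents the compression of $BR_lA$ to the span of the $\chi_i$. So, as an operator on $\ell_p^n$, it factors through $(Y_l)_\cU$ with constant $C=\|A\|\|B\|$.

In particular $|a_{ii}|\le C$, so at least $n/(4mC)$ indices satisfy $a_{ii}\ge1/(4m)$. Fix $k$, and join two such indices $i\ne j$ by an edge if $|a_{ij}|$ or $|a_{ji}|$ exceeds $1/(8mk)$. Each column has at most $(8mkC)^p$ entries of this size, so the number of edges is $O(n)$. By Tur\'an's theorem, for large $n$ there are $k$ of these indices with no edge between them. The off-diagonal part of the corresponding principal submatrix has norm at most $1/(8m)$ on $\ell_p^k$. Therefore this submatrix has an inverse of norm at most $8m$.

Thus the identity of $\ell_p^k$ factors through $(Y_l)_\cU$ with constant $8mC$. Since $E$ is super-reflexive, $((Y_l)_\cU)^*=(Y_l^*)_\cU$. Hence the identity also factors through $Y_l$, with constant $9mC$.
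\end{proof}

For $p=2$ the last assertion of Lemma~\ref{move} is not available, and we find $u$ by a second use of the variational principle.

\begin{prop}\label{l2sum}
Let $1<q<\infty$, $q\ne2$, and let $Y=\ell_q$ or $Y=L_q$. Then $E=\ell_2(Y)$ admits no equivalent almost transitive norm.
\end{prop}

\begin{proof}
Suppose that $\|\cdot\|$ is such a norm. By duality we may assume that $q>2$. Let $\Gamma$ be an uncountable family of maps $\bbN\to\bbN$, any two of which agree at only finitely many points. Then $E_\cU$ contains $G=L_2(\ell_q(\Gamma))$. Indeed, if $f^{(n)}$ is the $n$th dyadic conditional expectation of $f$, then $f\otimes e_\gamma\mapsto(f^{(n)}\otimes e_{\gamma(n)})_n$ embeds $G$ into the ultraproduct of the spaces $\ell_2^{2^n}(\ell_q)$.

For $v\in G$ let
\[
\Psi(v)=\int_0^1\bigl(1+\|v(\omega)\|_q^q\bigr)^{2/q}\,d\omega.
\]
For large $\Lambda$ the variational principle applies to $\Lambda\Psi-\|\cdot\|^2$ on $G$. It gives $u\in G$ such that $\Delta\|\cdot\|^2(u;h)\le\Lambda\Delta\Psi(u;h)$ for all $h\in G$. There is a countably infinite set $\Gamma_1\subset\Gamma$ on which almost all values of $u$ vanish. If $h$ is bounded and takes values in $\ell_q(\Gamma_1)$, then
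\[
\Delta\Psi(u;th)\le2t^q\int_0^1\|h(\omega)\|_q^q\,d\omega=o(t^2).
\]
So \eqref{flat} holds for these $h$, and this forces $u\ne0$. By Lemma~\ref{move}, $L_2(\ell_q)$ embeds into $W=\ell_2(Y_\cU)$. Separable subspaces of $Y_\cU$ embed isometrically into $L_q$, so there is an isomorphic embedding $A:L_2(\ell_q)\to\ell_2(L_q)$.

We show that this is impossible. For fixed $f\in L_2$ and $l\in\bbN$, Pitt's theorem implies that $R_lA(f\otimes e_j)\to0$ in the norm of $L_2$ as $j\to\infty$, and hence in measure. If $(w_j)$ is bounded in $L_q$ and tends to zero in measure, then $\|w+w_j\|_q^q-\|w\|_q^q-\|w_j\|_q^q\to0$ for each $w\in L_q$ \cite{BL}. Let $\chi_1,\dots,\chi_n$ be as before. For $n=1,2,\dots$ we can therefore choose successively indices $j_1<\dots<j_n$, larger than all those used earlier, such that $v_n=\sum_{i=1}^n\chi_i\otimes e_{j_i}$ satisfies
\[
\|R_lAv_n\|_q^q\le2n\bigl(\|A\|n^{-1/2}\bigr)^q\qquad(l\le n).
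\]
The sequence $(v_n)$ is isometrically equivalent to the unit vector basis of $\ell_q$. But $R_lAv_n\to0$ for every $l$, so a subsequence of $(Av_n)$ is equivalent to the unit vector basis of $\ell_2$. This is a contradiction.
\end{proof}

\begin{cor}\label{classical}
Let $1<p,q<\infty$. There is an equivalent almost transitive norm
\begin{enumerate}
\item[(a)] on $\ell_p(\ell_q)$ if and only if $p=q=2$;
\item[(b)] on $\ell_p(L_q)$ if and only if $p=q$;
\item[(c)] on $\ell_p\oplus L_q$ if and only if $p=2$ or $p=q$.
\end{enumerate}
If $p<2$, then every subspace of $\ell_p(\ell_2)$ which admits such a norm is isomorphic to $\ell_2$.
\end{cor}

\begin{proof}
In the listed cases the space is isomorphic to $L_q$. If $p\notin\{2,q\}$, then $L_q$ does not contain uniformly complemented copies of $\ell_p^k$. Indeed, by duality we may assume that $q\ge2$, and then $\ell_p$ does not embed into $L_q$ \cite{KP}. So Theorem~\ref{lpsum}(b) applies; in (c) we take $Y_1=L_q$ and $Y_n=\bbR$ for $n>1$. The case $p=2\ne q$ of (a) and (b) is Proposition~\ref{l2sum}, and the case $p=q\ne2$ of (a) is the theorem of \cite{DR}. The last statement follows from Theorem~\ref{lpsum}(a).
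\end{proof}

\section{An almost transitive space with a symmetric basis}

Fix $1<p<2$. Let $v=(v_i)_{i\in I}$ be a countable family of nonzero nonnegative functions in $L_p(\mu)$, where $\mu$ is a probability measure. We denote by $E_v$ the completion of $c_{00}(I)$ in the norm
\[
\|a\|_v=\Bigl\|\Bigl(\sum_ia_i^2v_i^2\Bigr)^{1/2}\Bigr\|_p.
\]
By Khintchine's inequality, the bases of these spaces are, up to equivalence, the unconditional basic sequences in $L_p$.

Let $w=(w_n)$ be dense in the positive part of the unit sphere of $L_p$, and put $U_p=E_w$. This is the universal space of Schechtman \cite{Sch}. Every $E_v$ is isomorphic to the span of a subsequence of its basis. Indeed, we may assume that the $v_i$, $i\in\bbN$, are normalized and defined on $[0,1]$, and then it suffices to choose $n_1<n_2<\cdots$ with $\|v_i-w_{n_i}\|_p<2^{-i-1}$. In particular, $U_p$ contains $\ell_p$. Since $\ell_p(U_p)$ is also of the form $E_v$, Pe\l czy\'nski's decomposition method shows that $U_p$ is isomorphic to $\ell_p(U_p)$, and that
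\begin{itemize}
\item[$(*)$] a space which is isomorphic to a complemented subspace of some $E_v$ and contains a complemented copy of $U_p$ is isomorphic to $U_p$.
\end{itemize}

The next lemma follows the method of Davis \cite{Davis} (cf.\ \cite{JMST}), and we claim no novelty for it.

\begin{lemma}\label{symbasis}
The space $U_p$ has a symmetric basis.
\end{lemma}

\begin{proof}
Fix $p<r<2$ and put $N_j=2^{j^2}$. On a second probability space take independent $\{0,1\}$-valued random variables $\xi_{jk}$ with $\bbE\xi_{jk}=1/N_j$. On the product space define
\[
v_k=\Bigl(\sum_jN_j^{2/r}\xi_{jk}w_j^2\Bigr)^{1/2}\qquad(k\in\bbN).
\]
Then $\|v_k\|_p\le\sum_jN_j^{1/r-1/p}<\infty$. The basis of $E_v$ is $1$-symmetric, since the sequences $(\xi_{jk})_j$, $k\in\bbN$, are independent and identically distributed.

Choose disjoint sets $B_n\subset\bbN$ with $|B_n|=N_n$, and let $b_n=N_n^{-1/r}1_{B_n}$. The closed span of $(b_n)$ is complemented in $E_v$ by the averaging projection. We have
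\[
\Bigl\|\sum_na_nb_n\Bigr\|_v=\Bigl\|\Bigl(\sum_{j,n}a_n^2Z_{jn}^2w_j^2\Bigr)^{1/2}\Bigr\|_p,\qquad
Z_{jn}=\Bigl(\frac{N_j}{N_n}\Bigr)^{1/r}\Bigl(\sum_{k\in B_n}\xi_{jk}\Bigr)^{1/2}.
\]
The last sum is integer valued and has mean $\theta=N_n/N_j$. Hence
\[
\|Z_{jn}\|_p\le\min\{\theta^{1/p-1/r},\theta^{1/2-1/r}\},
\]
and so $C=\sum_{j\ne n}\|Z_{jn}\|_p$ is finite. The terms with $j\ne n$ therefore add at most $C\|a\|_\infty\le C\|a\|_w$ to the norm. Also $\bbE Z_{nn}^2=1$ and $\bbE Z_{nn}\ge1/2$. By Jensen's inequality in the variables $\xi_{jk}$, the terms with $j=n$ alone give a value between $\|a\|_w/2$ and $\|a\|_w$. Thus $(b_n)$ is equivalent to the basis of $U_p$, and $E_v$ is isomorphic to $U_p$ by $(*)$.
\end{proof}

The norm below comes from an infinite tensor product in which every reference vector is repeated infinitely often. The idea is taken from the infinite tensor products of Araki and Woods \cite{AW} and the homogeneity theorem of Connes and St\o rmer \cite{CSt}. The latter is known to give almost transitive non-commutative $L_p$-spaces \cite[Section 1.5]{CFR}.

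\begin{theorem}\label{example}
For $1<p<2$, the spaces $U_p$ and $U_p^*$ admit equivalent almost transitive norms. They are super-reflexive, have symmetric bases, have cotype $2$ and type $2$ respectively, and are not isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
The space $U_p$ embeds into $L_p$ and contains $\ell_p$. By Lemma~\ref{symbasis} and duality, it remains to construct an almost transitive space $V$ isomorphic to $U_p$.

Define $E_v\otimes E_{v'}=E_{v\otimes v'}$, where $v\otimes v'=(v_i\otimes v_j')_{i,j}$ is a family of functions on the product probability space. By Fubini's theorem this operation is isometrically commutative and associative, and $\|a\otimes a'\|=\|a\|\|a'\|$. For each $k\ge1$ choose a countable dense subset $D_k$ of the unit sphere of $U_p^{\otimes k}$ which consists of vectors with no zero coordinate. Let $(F_n,y_n)_{n\ge1}$ list the pairs $(U_p^{\otimes k},y)$, $k\ge1$, $y\in D_k$, each infinitely often, with $F_1=U_p$.

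Put $G_n=F_1\otimes\dots\otimes F_n$, and embed $G_n$ into $G_{n+1}$ by $a\mapsto a\otimes y_{n+1}$. Let $V$ be the completion of $\bigcup_nG_n$. We call $V$ the product of the list $(F_n,y_n)$, and $e=y_1\otimes y_2\otimes\cdots$ its distinguished vector. If two lists differ by a permutation, then reordering the factors gives a surjective isometry between their products which matches the distinguished vectors.

Fix $n$. We have $G_n=U_p^{\otimes k}$ for some $k$. For $y\in D_k$, the space $V$ is also the product of the list
\[
(G_n,y),\ (F_{n+1},y_{n+1}),\ (F_{n+2},y_{n+2}),\ \dots,
\]
and now the distinguished vector is $y\in G_n\subset V$. This list is a permutation of the original one, since every pair occurs infinitely often in both. So a surjective isometry of $V$ maps $e$ to $y$. Hence the orbit of $e$ is dense in the sphere, and $V$ is almost transitive.

To identify $V$, we realize it as a space of functions. Write $F_n=E_v$, with underlying probability space $(\Omega_n,\mu)$, and write $y_n=(c_i)$. Put $\varphi=(\sum_ic_i^2v_i^2)^{1/2}$, and equip $\Omega_n$ with the probability measure $\varphi^p\,d\mu$. For almost every $\omega$, divide $[0,1]$ into consecutive intervals $J_i(\omega)$ of lengths $c_i^2v_i(\omega)^2/\varphi(\omega)^2$. Then
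\[
a\mapsto\sum_i\frac{a_i}{c_i}1_{J_i(\omega)}(s)
\]
is an isometric embedding of $F_n$ into $L_p(\Omega_n;L_2[0,1])$ which sends $y_n$ to the constant function $1$. Taking products, we identify $V$ isometrically with a subspace of $L_p(\Omega;H)$, where $\Omega=\prod_n\Omega_n$ and $H=L_2([0,1]^\bbN)$. For each $n$ and almost every $\omega\in\Omega$, the values at $\omega$ of the basis vectors of $G_n$ are orthogonal in $H$.

For $n\ge1$ let $\bbE_n$ be integration in the variables $\omega_l$, $l>n$, and let $\bbE_n'$ be integration in the variables $s_l$, $l>n$. Put $\bbE_0=\bbE_0'=0$. For $n\geq 1$ the operator $\Pi_n=\bbE_n\bbE_n'$ is a contractive projection of $V$ onto $G_n$, and we put $\Pi_0=0$. In particular, $U_p=G_1$ is complemented in $V$.

Let $d_i=\bbE_i-\bbE_{i-1}$ and $d_j'=\bbE_j'-\bbE_{j-1}'$. The $d_j'$ are mutually orthogonal projections on $H$. So Burkholder's square function inequality for Hilbert space valued martingales (see \cite{PisierM}) gives
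\[
\|f\|\asymp\Bigl\|\Bigl(\sum_{i,j}\|d_id_j'f\|_H^2\Bigr)^{1/2}\Bigr\|_p,
\]
where $\asymp$ denotes equivalence with constants depending only on $p$. Since $\Pi_n-\Pi_{n-1}=\sum_{\max(i,j)=n}d_id_j'$, the projections $\Pi_n-\Pi_{n-1}$ form an unconditional decomposition of $V$. Averaging over signs and using the Kahane--Khintchine inequality, we obtain
\begin{equation}\label{square}
\|f\|\asymp\Bigl\|\Bigl(\sum_n\|(\Pi_n-\Pi_{n-1})f\|_H^2\Bigr)^{1/2}\Bigr\|_p\qquad(f\in V).
\end{equation}

Let $R$ be the completion of the space of finitely nonzero sequences $(f_n)$, $f_n\in G_n$, in the norm $\|(\sum_n\|f_n\|_H^2)^{1/2}\|_p$. By the pointwise orthogonality noted above, $R$ is of the form $E_v$. Consider the projection
\[
(f_n)\mapsto(f_n-\Pi_{n-1}f_n)
\]
on $R$. It is bounded, because $\|\Pi_{n-1}f_n\|_H\le\bbE_{n-1}\|f_n\|_H$ pointwise and, by Stein's inequality (see \cite{PisierM}),
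\[
\Bigl\|\Bigl(\sum_n(\bbE_{n-1}g_n)^2\Bigr)^{1/2}\Bigr\|_p\le C_p\Bigl\|\Bigl(\sum_ng_n^2\Bigr)^{1/2}\Bigr\|_p
\]
for all scalar functions $g_n$. By \eqref{square}, its range is isomorphic to $V$. Now $(*)$ shows that $V$ is isomorphic to $U_p$.
\end{proof}

\end{document}
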